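\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\C}{\mathcal C}

\title{Exact Extremal Deletion-Ball Intersections\\ at Arbitrary Levenshtein Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_q(n,s,t)$ be the largest intersection of two $t$-deletion balls whose centers are $q$-ary sequences of length $n$ at Levenshtein distance at least $s$. For $t>s$, this number was known exactly only when $s\le2$ or $(q,s,t)=(2,3,4)$.

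We determine $N_q(n,s,t)$ exactly for every $q\ge2$, every $s\ge2$, and all $s\le t\le n/C$, where $C$ depends only on $q$ and $s$. The formula proves the recurrence
\[
N_2(n,s,t)=N_2(n-1,s,t)+N_2(n-2,s,t-1)
\]
conjectured for large $n$ by Pham, Goyal, and Kiah, together with its $q$-ary analogue. We also find the second-order term of the maximum when the centers have at most $\gamma n$ runs. Finally, we show that two $s$-deletion balls, or two $s$-insertion balls, with centers at distance $s\ge5$ never meet in $m$ sequences when $\binom{2s}{s}-s+2\le m\le\binom{2s}{s}-3$. This disproves a conjecture of Sun and Ge and shows that the feasibility hypothesis in their main theorem is necessary.
\end{abstract}

\noindent\textbf{Keywords.} Sequence reconstruction; deletion ball; common subsequence; generating function

\section{Introduction}

In Levenshtein's sequence reconstruction problem \cite{Lev-IT,Lev-JCTA}, a receiver sees several distinct corrupted copies of a codeword and must identify it. The number of copies needed in the worst case is one more than the largest intersection of two error balls centered at distinct codewords. For the deletion channel this intersection is hard to compute, because even the size of a single ball depends on its center.

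Let $\Sigma_q=\{0,\dots,q-1\}$. We write $w\preccurlyeq x$ if $w$ is a subsequence of $x$, $r(x)$ for the number of runs of $x$, and $\LCS(x,y)$ for the length of a longest common subsequence. For $x\in\Sigma_q^n$, let
\[
D_t(x)=\{w\in\Sigma_q^{n-t}:w\preccurlyeq x\},\qquad I_t(x)=\{w\in\Sigma_q^{n+t}:x\preccurlyeq w\}.
\]
A sequence is \emph{cyclic} if it is a factor of $\tau\tau\tau\cdots$, where $\tau$ lists each symbol once. Every cyclic sequence of length $n$ attains $D_q(n,t):=\max_x|D_t(x)|$, and
\begin{equation}\label{eq:Drec}
D_2(n,t)=\sum_{i=0}^t\binom{n-t}{i},\qquad D_q(n,t)=\sum_{i=1}^qD_q(n-i,t-i+1)\quad(n>t);
\end{equation}
see \cite{HR}. For $x,y\in\Sigma_q^n$, put $d_L(x,y)=n-\LCS(x,y)$ and $f_t(x,y)=|D_t(x)\cap D_t(y)|$. The reconstruction problem for $(s-1)$-deletion-correcting codes asks for
\[
N_q(n,s,t)=\max\{f_t(x,y):x,y\in\Sigma_q^n,\ d_L(x,y)\ge s\}.
\]
Throughout the paper,
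\[
M=\binom{2s}{s},\qquad M'=\binom{2s-2}{s-1},\qquad \kappa=\frac{5s}{2}\binom{2s}{s}-2\binom{2s}{s+1}.
\]

\subsection{Previous Work}

Levenshtein \cite{Lev-JCTA} showed that $N_q(n,1,t)=D_q(n,t)-D_q(n-1,t)+D_q(n-2,t-1)$. The case $s=2$ was solved by Gabrys and Yaakobi \cite{GY} for $q=2$, and by Wang, Li, and Fu for $q=3$ \cite{WLF3} and, when $n$ is large, for $q\ge4$ \cite{WLFq}. For $s=3$, Wang, Fang, Li, and Fu \cite{WFLF} proved that $N_2(n,3,4)=20n-166$ for $n\ge13$ and gave a lower bound on $N_2(n,3,t)$.

For general $s$ and $t>s$, only the leading term was known. Pham, Goyal, and Kiah \cite{PGK} proved that $N_2(n,s,t)=Mn^{t-s}/(t-s)!-O(n^{t-s-1})$. They conjectured that, for sufficiently large $n$,
\begin{equation}\label{eq:PGK}
N_2(n,s,t)=N_2(n-1,s,t)+N_2(n-2,s,t-1).
\end{equation}
Sun and Ge \cite{SG} then proved that $N_q(n,s,t)\le M\binom{n-s}{t-s}$ for every $q$. They also introduced the refined maximum
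\[
N_q(n,s,t;\gamma,m)=\max\{f_t(x,y):x,y\in\Sigma_q^n,\ r(x),r(y)\le\gamma n,\ f_s(x,y)\le m\}.
\]
They call a positive integer $m$ \emph{$(q,s)$-deletion-feasible} if $m=f_s(x,y)$ for some $q$-ary pair with $d_L(x,y)\ge s$, and define \emph{$(q,s)$-insertion-feasible} in the same way with $|I_s(x)\cap I_s(y)|$. Their main theorem states that for fixed $q$, $t\ge s$, $0<\gamma\le1$, and deletion-feasible $m$,
\begin{equation}\label{eq:SG}
N_q(n,s,t;\gamma,m)=\frac{m\gamma^{t-s}}{(t-s)!}n^{t-s}+O(n^{t-s-1}).
\end{equation}
They asked for the lower-order terms, and conjectured that every $m\le M$ is feasible in both senses.

\subsection{Overview and Main Results}

Our first two theorems determine $N_q(n,s,t)$, even when $t$ is proportional to $n$. Put $\Pi_k=\sum_jD_q(k,j)z^j$ and
\[
A_s=\sum\frac{(i+j+k)!}{i!\,j!\,k!}\,z^{2s-1-i-j-k},\qquad B_s=\frac{A_s-zA_{s-1}-z^{2s-1}}2,
\]
where the sum is over $i,j,k\ge0$ with $i+2j+3k\le3s-1$ and $2i+j+3k\le3s-1$. Let
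\[
u^{(s)}=(012)^{s-1}01,\qquad v^{(s)}=(102)^{s-1}10,\qquad \sigma=3\,4\cdots(q-1),
\]
where $\sigma$ is empty if $q=3$.

\begin{theorem}\label{thm:q}
For all $q\ge3$ and $s\ge2$ there is a constant $C$ such that the following holds whenever $t\ge s$ and $n\ge Ct$. With $\nu=n-3s-q+4$,
\[
N_q(n,s,t)=[z^{t-s}]\Bigl((1+z)^{q-3}E_\nu-z^{2s+q-4}\sum_{i=1}^{q-3}(1+z)^{i-1}\Pi_{\nu-i}\Bigr),
\]
where
\[
E_\nu=A_s\Pi_\nu-z^{q-1}\bigl(A_{s-1}\Pi_{\nu-q+2}+B_s\Pi_{\nu-q+1}+zB_s\Pi_{\nu-q}\bigr).
\]
The maximum is attained by the length-$n$ prefixes of $\sigma u^{(s)}(\sigma201)^\infty$ and $\sigma v^{(s)}(\sigma201)^\infty$.
\end{theorem}

The binary answer has a different form. Say that $x$ has a \emph{repeat} at position $i$ if $x_i=x_{i+1}$. Define polynomials in $T$ by
\[
p_0=1,\qquad p_1=1+T,\qquad p_{k+1}=\Bigl(1+\frac{T}{1+W}\Bigr)p_k+WTp_{k-1}.
\]

\begin{theorem}\label{thm:2}
Let $s\ge2$ and write $p_s=\sum_{i=0}^sa_i(W)T^i$. There is a constant $C$ such that, whenever $t\ge s$ and $n\ge Ct$,
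\[
N_2(n,s,t)=[W^{t-s}]\,\frac{(1+W)^{n-t-2s}}{1-W}\sum_{i,j=0}^sa_i(W)a_j(W)W^{|i-j|}.
\]
The maximum is attained when $x_1\ne y_1$, the repeats of $y$ are at $2,4,\dots,2s-2$, and the repeats of $x$ are at $n-2,n-4,\dots,n-2s+2$.
\end{theorem}

\begin{remark}
For large $n$, the theorems give $N_q(n,s,s+1)=Mn-\kappa$ when $q\ge3$, and $N_2(n,s,s+1)=M(n-s+1)-\kappa-M'$. They also give, for $n\ge Ct$,
\[
N_2(n,3,t)=\sum_{j=0}^6g_jD_2(n-12-j,t-3-j),\qquad(g_0,\dots,g_6)=(20,74,136,146,95,35,6).
\]
Thus $N_2(n,3,5)=10n^2-196n+1014$ for large $n$, which exceeds the lower bound of \cite{WFLF} by $2$.
\end{remark}

\begin{corollary}\label{cor:rec}
For all $q\ge2$ and $s\ge1$ there is a constant $C$ such that, whenever $t\ge s$ and $n\ge Ct$,
\[
N_q(n,s,t)=\sum_{i=1}^qN_q(n-i,s,t-i+1).
\]
In particular, conjecture \eqref{eq:PGK} is true.
\end{corollary}

For $\gamma=1$, $m\ge M$, fixed $t>s$, and large $n$, the refined maximum equals $N_q(n,s,t)$, so the theorems above replace \eqref{eq:SG} by an exact value. For smaller $\gamma$ we obtain the second-order term.

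\begin{theorem}\label{thm:runs}
Fix $q\ge2$, $1\le s<t$, $m\ge M$, and $0<\gamma\le1$, with $\gamma<1$ if $q=2$. Put $d=t-s$ and $R=\lfloor\gamma n\rfloor$. Then
\[
N_q(n,s,t;\gamma,m)=M\binom Rd+M\varepsilon\binom R{d-2}-(\kappa+\lambda)\binom R{d-1}+O(n^{d-2}),
\]
where
\[
(\varepsilon,\lambda)=\begin{cases}\bigl(\min\{R,n-R\},\ 0\bigr),&q\ge3,\\ \bigl(2\min\{R,n-R\}-R,\ M'-s\bigr),&q=2.\end{cases}
\]
\end{theorem}

Our last theorem disproves both parts of the conjecture of Sun and Ge. Its smallest instance is $s=5$, $m=249$.

\begin{theorem}\label{thm:gap}
Let $q\ge2$ and $s\ge5$. No integer $m$ with $M-s+2\le m\le M-3$ is $(q,s)$-deletion-feasible or $(q,s)$-insertion-feasible.
\end{theorem}

\begin{corollary}\label{cor:gap}
Fix $q\ge2$, $1\le s<t$, $0<\gamma\le1$, and any $m\ge1$. Then \eqref{eq:SG} holds with the factor $m$ on its right side replaced by the largest deletion-feasible integer $m^*\le m$. In particular, \eqref{eq:SG} fails for every $m$ in Theorem~\ref{thm:gap}.
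\end{corollary}

The proofs rest on two tools. The first is an exact formula for $f_{s+1}(x,y)$ when $f_s(x,y)=M$. It is read off from the tree of greedy alignments, which underlies Myers' algorithm \cite{Myers} and the bounds in \cite{ABGHK,PGK,SG}. The second is a bound on a generating function in a complex disc. It shows that a pair which loses at radius $s$ or $s+1$ also loses at all radii up to $n/C$.

Several ingredients of the extremal pairs have appeared before. The blocks $u^{(2)},v^{(2)}$, and the idea of making a common prefix and suffix cyclic, are due to Wang, Li, and Fu \cite{WLF3,WLFq}. Binary pairs with repeats two positions apart occur in \cite{PGK}, and such repeats are split between the two ends in \cite{WFLF}. Binary pairs with $d_L=3$ and $f_3\in\{19,20\}$ were characterized in \cite{ZGZ}.

\subsection{Organization}

Section~\ref{sec:q} develops the two tools and proves Theorem~\ref{thm:q}. Section~\ref{sec:2} treats the binary alphabet and deduces Corollary~\ref{cor:rec}. Section~\ref{sec:runs} handles the run constraint, and Section~\ref{sec:gap} the feasibility conjecture. Section~\ref{sec:end} lists what remains open.

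\section{Proof of Theorem \ref{thm:q}}\label{sec:q}

Sections~\ref{sec:forks} and~\ref{sec:gf} apply to all $q\ge2$ and $s\ge1$. We write $u[i..]$ for the suffix of $u$ starting at position $i$, and abbreviate $u'=u[2..]$ and $u''=u[3..]$. Let $\C_\ell(u,v)$ be the set of common subsequences of $u$ and $v$ of length $\ell$.

\subsection{Forks and Radius $s+1$}\label{sec:forks}

\begin{definition}
A \emph{node} is a triple $F=(u,v,\ell)$ with $\LCS(u,v)\le\ell\le\min\{|u|,|v|\}$. Its \emph{type} is $(a,b)=(|u|-\ell,|v|-\ell)$ and its \emph{weight} is $\mu(F)=|\C_\ell(u,v)|$. To \emph{reduce} $F$, remove the longest common prefix of $u$ and $v$ and subtract its length from $\ell$. If $F$ is reduced and $a,b\ge1$, its \emph{children} $F_U$ and $F_V$ are the reductions of $(u',v,\ell)$ and $(u,v',\ell)$. Iterating defines $F_\pi$ for strings $\pi$ over $\{U,V\}$.
\end{definition}

We omit $\ell$ when it is clear. If $u_1=v_1$, every member of $\C_\ell(u,v)$ starts with $u_1$, since otherwise it could be extended. Hence reduction preserves type and weight. If $u_1\ne v_1$, then for every $k$,
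\begin{equation}\label{eq:union}
\C_k(u,v)=\C_k(u',v)\cup\C_k(u,v'),\qquad\C_k(u',v)\cap\C_k(u,v')=\C_k(u',v').
\end{equation}
The children have types $(a-1,b)$ and $(a,b-1)$, so induction gives the known bound $\mu(F)\le\binom{a+b}a$.

\begin{lemma}\label{lem:split}
Let $F=(u,v,\ell)$ be reduced with $a,b\ge1$, $u_1=\alpha$, and $v_1=\beta$. If $u=\alpha\beta u''$ and $v=\beta\alpha v''$, then $\C_\ell(u,v)$ consists of $\mu(F_V)$ sequences starting with $\alpha$ and $\mu(F_U)$ sequences starting with $\beta$. Otherwise
\[
\mu(F)\le\binom{a+b}a-\binom{a+b-2}{a-1}.
\]
\end{lemma}

\begin{proof}
In the first case $u$ and $v'$ both start with $\alpha$, while $u'$ and $v$ both start with $\beta$, so the claim follows from \eqref{eq:union}. Otherwise we may assume that $u'$ does not start with $\beta$. A member of $\C_\ell(u,v)\setminus\C_\ell(u,v')$ starts with $\beta$, so it lies in $\C_\ell(u'',v)$. Hence $\mu(F)\le\binom{a+b-1}a+\binom{a+b-2}b$, which is the stated bound.
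\end{proof}

A node is \emph{full} if $\mu(F)=\binom{a+b}a$. A \emph{fork} is a reduced full node with $a,b\ge1$. By Lemma~\ref{lem:split}, a fork has the form $(\alpha\beta u'',\beta\alpha v'')$ and both of its children are full. It is \emph{loose} if $u''$ starts with $\alpha$ and $v''$ starts with $\beta$, and \emph{tight} otherwise.

We call $x,y\in\Sigma_q^n$ a \emph{full pair} if $d_L(x,y)=s$ and $f_s(x,y)=M$. Let $F$ be the reduction of $(x,y,n-s)$. If $\pi$ contains each of $U,V$ at most $s-1$ times, then $F_\pi$ is a fork, and $|\pi|$ is its \emph{level}. A \emph{route} is one of the $M'$ strings containing each of $U,V$ exactly $s-1$ times. It visits the $2s-1$ forks indexed by its prefixes. Let $\Lambda(x,y)$ be the number of visits to loose forks, summed over all routes.

\begin{proposition}\label{prop:next}
Every full pair satisfies
\[
f_{s+1}(x,y)=\frac M2\bigl(r(x)+r(y)\bigr)-\kappa-\Lambda(x,y).
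\]
\end{proposition}

\begin{proof}
For a full node of type $(a,b)\ne(0,0)$, put
\[
\omega(u,v,\ell)=\binom{a+b-1}ar(u)+\binom{a+b-1}br(v)-|\C_{\ell-1}(u,v)|.
\]
If $ab=0$, then $\omega=0$, because $|D_1(w)|=r(w)$. Prepending a symbol $\eta$ to both $u$ and $v$, and increasing $\ell$ by one, increases the last cardinality by the number of members of $\C_\ell(u,v)$ that do not start with $\eta$. This equals the increase of the first two terms. The equality is clear if $u_1=v_1$ or $ab=0$, and follows from Lemma~\ref{lem:split} for a fork. Thus reduction preserves $\omega$.

Let $F=(u,v,\ell)$ be a fork. By \eqref{eq:union} and Lemma~\ref{lem:split}, $\C_\ell(u',v')$ is empty. So $(u',v',\ell-1)$ is a reduced node of type $(a,b)$ with the same children as $F$. By \eqref{eq:union}, its weight is $\binom{a+b}a-e$, where $e=|\C_{\ell-1}(u'',v'')|\le\binom{a+b-2}{a-1}$. Applying Lemma~\ref{lem:split} to this node gives
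\begin{equation}\label{eq:e}
e=0\ \text{ if $F$ is loose},\qquad e=\binom{a+b-2}{a-1}\ \text{ if $F$ is tight}.
\end{equation}
Now use \eqref{eq:union} with $k=\ell-1$, together with $r(u')=r(u)-1$ and $r(v')=r(v)-1$, to get
\[
\omega(F)=\omega(F_U)+\omega(F_V)+\binom{a+b}a+2\binom{a+b-2}{a-1}-e.
\]
We sum this over all strings $\pi$ that index forks of $(x,y)$. Since $\binom{a+b-2}{a-1}$ counts the routes with prefix $\pi$, the last two terms contribute $(2s-1)M'+\Lambda=\frac s2M+\Lambda$. The term $\binom{a+b}a$ counts the strings with prefix $\pi$ that contain each of $U,V$ exactly $s$ times. Such a string has $2s-k$ prefixes indexing forks, where $k$ is the length of its last run. So these terms contribute
\[
2sM-2\sum_{k=1}^s\binom{2s-k}s=2sM-2\binom{2s}{s+1}.
\]
Hence $\omega(x,y,n-s)=\kappa+\Lambda$.
\end{proof}

\subsection{From Radius $s+1$ to Larger Radii}\label{sec:gf}

Define
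\[
P(u,v)=\sum_{c\preccurlyeq u,\ c\preccurlyeq v}z^{\LCS(u,v)-|c|},\qquad P(w)=P(w,w)=\sum_j|D_j(w)|z^j.
\]
The notation ${}_\alpha P$ or $P_\alpha$ restricts the sum to sequences that start or end with $\alpha$, respectively. Factor a common subsequence of $wu$ and $wv$ as $c_1c_2$, where $c_1\preccurlyeq w$ is as long as possible. A factorization fails to be maximal exactly when $c_2$ starts with some $\alpha$ such that $c_1\alpha\preccurlyeq w$. Therefore
\begin{equation}\label{eq:concat}
P(wu,wv)=P(w)P(u,v)-z\sum_\alpha P_\alpha(w)\,{}_\alpha P(u,v).
\end{equation}
Put $\phi_\alpha(w)=P_\alpha(w)/P(w)$. For a symbol $\eta$, we have
\begin{equation}\label{eq:step}
\frac{P(w\eta)}{P(w)}=1+z-z\phi_\eta(w),\qquad P_\eta(w\eta)=P(w),\qquad P_\alpha(w\eta)=zP_\alpha(w)\quad(\alpha\ne\eta).
\end{equation}
Let $z$ be complex with $|z|\le1/8$. Induction on $|w|$ using \eqref{eq:step} shows that $P(w)\ne0$, $\sum_\alpha|\phi_\alpha(w)|\le2$, and $|P(w\eta)/P(w)-1|\le3/8$. The same holds at the left end, so \eqref{eq:concat} gives
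\begin{equation}\label{eq:prod}
\frac12\le\left|\frac{P(w_1w_2)}{P(w_1)P(w_2)}\right|\le\frac32.
\end{equation}
Thus inserting or deleting a symbol changes $|P|$ by a factor of at most $5$, and by a factor of at most $2$ if the symbol is at an end.

\begin{lemma}\label{lem:disc}
Let $\Delta=|u|+|v|-2\LCS(u,v)$. If $|z|\le10^{-4}$, then $|P(u,v)|\le100^\Delta|P(u)|$.
\end{lemma}

\begin{proof}
We use induction on $|u|+|v|$ and may assume $u\ne v$, so that $\Delta\ge1$. Write $u=w\tilde u$ and $v=w\tilde v$, where $w$ is the longest common prefix, and let $\ell=\LCS(\tilde u,\tilde v)$. By \eqref{eq:concat},
\[
P(u,v)=P(w)\Bigl(z^\ell+\sum_\alpha\bigl(1-z\phi_\alpha(w)\bigr)\,{}_\alpha P(\tilde u,\tilde v)\Bigr).
\]
First, $|z|^\ell\le2^{-\ell}\le2^\Delta|P(\tilde u)|\le0.02\cdot100^\Delta|P(\tilde u)|$.

Next, suppose that $\alpha$ first occurs in $\tilde u$ and $\tilde v$ at positions $i$ and $j$. Then $i+j\ge3$, and ${}_\alpha P(\tilde u,\tilde v)=z^kP(\tilde u[i+1..],\tilde v[j+1..])$ for some $k\ge0$. The latter pair has parameter $\Delta+2-i-j+2k$, so by induction
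\[
|{}_\alpha P(\tilde u,\tilde v)|\le100^{\Delta+2-i-j}\,2^i\,|P(\tilde u)|.
\]
Distinct symbols give distinct pairs $(i,j)$, and $\sum_{i+j\ge3}100^{2-i-j}2^i<0.09$. Hence \eqref{eq:prod} yields $|P(u,v)|\le2\,(0.02+\frac54\cdot0.09)\,100^\Delta|P(u)|$, which suffices.
\end{proof}

In this section and the next, \emph{bounded} means bounded in terms of $q$ and $s$. An integer power series $\sum g_jz^j$ is \emph{tame} if $|g_j|\le K10^{4j}$ for a bounded $K$. By Cauchy's estimate, an integer series that is analytic and bounded on $|z|\le10^{-4}$ is tame. For $d_L(x,y)\ge s$, put
\[
H_{x,y}=\sum_{d\ge0}f_{s+d}(x,y)z^d=z^{d_L(x,y)-s}P(x,y).
\]
Lemma~\ref{lem:disc} gives $|H_{x,y}|\le10^{4s}|P(x)|$ on this disc. In particular, $H_{x,y}/P(x)$ is tame, and its coefficient of $z$ satisfies
\begin{equation}\label{eq:K0}
|f_{s+1}(x,y)-f_s(x,y)\,r(x)|\le K_0:=10^{4s+4}.
\end{equation}
Call $x$ \emph{nearly cyclic} if it is a concatenation of boundedly many cyclic sequences. In that case $|P(x)/\Pi_n|$ is bounded by \eqref{eq:prod}, so $H_{x,y}/\Pi_n$ is tame.

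\begin{lemma}\label{lem:sign}
Let $G$ be tame, and suppose that its first nonzero coefficient $g_k$ is positive and that $k$ is bounded. There is a bounded $C$ such that $[z^d]\,\Pi_nG>0$ whenever $d\ge k$ and $n\ge C(d+1)$.
\end{lemma}

\begin{proof}
Let $T(h,i)$ count the vectors in $\{0,\dots,q-1\}^h$ with sum at most $i$. Recording the gaps in the greedy embedding into a cyclic sequence gives $D_q(n,j)=T(n-j,j)$. Let $1\le j\le n/6$ and $\theta=j/(n-2j+1)$. Double counting the operation that changes a zero entry to one shows that $T(n-j,i-1)\le\theta\,T(n-j,i)$ for $i\le j$. Hence
\[
D_q(n,j-1)=\sum_{e=0}^{q-1}T(n-j,j-1-e)\le\frac\theta{1-\theta}D_q(n,j)\le\frac{2j}nD_q(n,j).
\]
Since $g_k\ge1$,
\[
[z^d]\,\Pi_nG\ge D_q(n,d-k)\Bigl(1-K10^{4k}\sum_{i\ge1}(2\cdot10^4d/n)^i\Bigr),
\]
which is positive when $C$ is large.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $(x^*,y^*)$ be a full pair of length $n$ with $x^*$ nearly cyclic, and let $x,y\in\Sigma_q^n$ satisfy $d_L(x,y)\ge s$. There is a bounded $C$ such that the following hold for $t>s$ and $n\ge Ct$.
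\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $f_t(x,y)\ge f_t(x^*,y^*)$, then $(x,y)$ is full and $f_{s+1}(x,y)\ge f_{s+1}(x^*,y^*)$.
\item If $x$ is nearly cyclic, and the first nonzero coefficient of $H_{x^*,y^*}-H_{x,y}$ is positive and has bounded index, then $f_t(x,y)\le f_t(x^*,y^*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (b) is Lemma~\ref{lem:sign} applied to $(H_{x^*,y^*}-H_{x,y})/\Pi_n$.

For (a), note that $n-r(x^*)$ is bounded. By \eqref{eq:K0}, there is a bounded $L$ with
\[
g^*:=f_{s+1}(x^*,y^*)-M(n-L)>K_0.
\]
Then $H_{x^*,y^*}=\Pi_{n-L}G^*$, where $G^*=M+g^*z+\cdots$ is tame.

Delete $L$ symbols from $x$, each time shortening a run of length at least two if there is one, and otherwise deleting the last symbol. The result $\hat x$ has $r(\hat x)=\min\{r(x),n-L\}$ and $|P(x)|\le5^L|P(\hat x)|$. Hence $H_{x,y}=P(\hat x)\sum g_jz^j$ with a tame second factor. Here $g_0=f_s(x,y)$, and by \eqref{eq:K0},
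\[
g_1=f_{s+1}(x,y)-g_0r(\hat x)\le h:=\max\{K_0,\ f_{s+1}(x,y)-g_0(n-L)\},
\]
where $h$ is bounded. Therefore $H_{x,y}\le\Pi_{n-L}\tilde G$ coefficientwise, with $\tilde G=g_0+hz+\sum_{j\ge2}|g_j|z^j$.

If the conclusion of (a) fails, then either $g_0<M$, or $g_0=M$ and $h<g^*$. In both cases Lemma~\ref{lem:sign}, applied to $G^*-\tilde G$, gives $f_t(x,y)<f_t(x^*,y^*)$.
\end{proof}

\subsection{The Extremal Pairs for $q\ge3$}

Encode a ternary sequence $c$ by its differences $c_i-c_{i-1}\bmod3$, with $c_0=2$. The differences $1,2,0$ advance the greedy embedding by $1,2,3$ positions in $012012\cdots$, and by $2,1,3$ positions in $102102\cdots$. So $c$ is a common subsequence of $u^{(s)}$ and $v^{(s)}$ exactly when the numbers $i,j,k$ of these differences satisfy the two inequalities defining $A_s$. Adding the inequalities gives $|c|\le2s-1$, with equality exactly when $k=0$ and $\{i,j\}=\{s-1,s\}$. Thus $(u^{(s)},v^{(s)})$ is a full pair and $P(u^{(s)},v^{(s)})=A_s$. It remains full when a common prefix and suffix are attached.

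For $s\ge2$, the common subsequences ending in $2$ contribute $zA_{s-1}$. Reversal interchanges $u^{(s)}$ and $v^{(s)}$, and so does swapping the symbols $0$ and $1$. Hence the common subsequences ending in $0$, and those ending in $1$, each contribute $B_s$.

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Let $(x^*,y^*)$ be the pair in the statement. It is full, so it is optimal for $t=s$. Assume $t>s$, and let $(x,y)$ attain $N_q(n,s,t)$.

\smallskip\noindent\emph{Step 1: the core.}
Neither $x^*$ nor $y^*$ has a repeat, and $x^*$ has no factor $\alpha\beta\alpha$. So $\Lambda(x^*,y^*)=0$ and $f_{s+1}(x^*,y^*)=Mn-\kappa$. By Propositions~\ref{prop:reduce}(a) and~\ref{prop:next}, the pair $(x,y)$ is full and has no repeats, and all of its forks are tight.

Consider one of its forks $F=(\alpha\beta u'',\beta\alpha v'')$ of type $(k,k)$ with $k\ge2$. By tightness and symmetry, we may assume that $u''$ starts with a symbol $\eta\notin\{\alpha,\beta\}$. Then $F_U=(u'',\alpha v'')$ is a fork, so $u''$ starts with $\eta\alpha$ and $v''$ starts with $\eta$. Next, $F_V=(\beta u'',v'')$ is a fork, so $v''$ starts with $\eta\beta$. Hence $F_{UV}=(u[4..],v[4..])$ is a fork of type $(k-1,k-1)$ whose components again start with $\alpha\beta$ and $\beta\alpha$.

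If $k\ge3$, then $F_{UU}=(u[5..],v[3..])$ is a fork whose components start with $\beta$ and $\eta$. This forces $u_6=\eta$, so the third symbol stays the same. Finally, a tight fork of type $(1,1)$ has $u''=v''$ by \eqref{eq:e}. After renaming symbols, we conclude that
\[
x=w_1u^{(s)}w_2,\qquad y=w_1v^{(s)}w_2.
\]

\smallskip\noindent\emph{Step 2: the prefix and suffix.}
Put $u=u^{(s)}w_2$, $v=v^{(s)}w_2$, $\ell=\LCS(u,v)$, and $Q_\alpha={}_\alpha P(u,v)$. Order the symbols as $\alpha_1,\dots,\alpha_q$ as follows. Take $\{\alpha_1,\alpha_2\}=\{0,1\}$, so that every suffix of $w_1$ containing $\alpha_1$ also contains $\alpha_2$. Take $\alpha_3=2$. List the remaining symbols in order of first occurrence in $w_2$, with absent symbols last. Let $\hat w_p$ be the suffix of length $p$ of a high power of $\alpha_1\cdots\alpha_q$.

Write $X(w)=P(wu,wv)$ and $Y_p=X(\hat w_p)$. We claim that $X(w)\le Y_{|w|}$ coefficientwise for every suffix $w$ of $w_1$. If $|w|=p$, and $i_\alpha$ is the first position of $\alpha$ in $w$, then
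\[
X(w)-z^{p+\ell}=\sum_{\alpha\text{ in }w}z^{i_\alpha-1}X(w[i_\alpha+1..])+z^p\sum_{\alpha\text{ not in }w}Q_\alpha.
\]
In the list
\[
Y_{p-1},\ zY_{p-2},\ \dots,\ z^{p-1}Y_0,\ z^pQ_{\alpha_1},\ \dots,\ z^pQ_{\alpha_q},
\]
each term dominates all later ones, except that $Q_{\alpha_1}$ need not dominate $Q_{\alpha_2}$. Indeed, a shorter pair of suffixes has fewer common subsequences, and the first symbol of a common subsequence can be deleted or replaced by a symbol occurring earlier in both sequences. By induction, $X(w)-z^{p+\ell}$ is at most a sum of $q$ distinct terms of the list, and this sum uses $Q_{\alpha_2}$ only if it uses $Q_{\alpha_1}$. It is therefore at most the sum of the first $q$ terms, which is $Y_p-z^{p+\ell}$. This proves the claim.

By reversal, assume $p:=|w_1|\le p':=|w_2|$. Apply the reversed claim to $w_2$, rename symbols, and then apply the claim to $w_1$. We may thus assume that $w_2$ is a prefix of $(\sigma201)^\infty$, and that $w_1$ is a suffix of a power of $012\sigma$ or of $102\sigma$. In particular, $x$ is nearly cyclic.

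\smallskip\noindent\emph{Step 3: the position of the core.}
The symbol at position $i\le q$ of $w_2$ contributes $z^{i-1}\Pi_{p'-i}$ to $P(w_2)$ as a first symbol. So the mirror image of \eqref{eq:concat} gives $P(u,v)=E_{p'}$, and \eqref{eq:concat} gives
\[
H_{x,y}=\Pi_pE_{p'}-z\sum_\alpha P_\alpha(w_1)Q_\alpha.
\]
For $1\le i\le\min\{p,q-3\}$, the symbol $q-i$ contributes $z^{2s+q-4}\Pi_{p-i}\Pi_{p'-q+i+2}$ to the subtracted sum. If $p\le q-3$, there are no other contributions. If $p\ge q-2$, the symbol $2$ contributes $M'z^{q-1}+\cdots$, and all contributions have nonnegative coefficients.

By \eqref{eq:step}, $\Pi_j\equiv(1+z)^j-\max\{j-q,0\}z^q\pmod{z^{q+1}}$. Hence $\Pi_pE_{p'}\bmod z^q$ does not depend on $p$. Since $2s+q-4\ge q$, every $p\ge q-2$ loses to $p=q-3$ at an index below $q$. For $p\le q-3$, the series $H_{x,y}$ agree modulo $z^q$, and their coefficient of $z^q$ is a constant plus $pM$ if $s\ge3$, or plus $p(M-1)$ if $s=2$. So $p=q-3$ again wins, now at index $q$.

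The choice $p=q-3$ is the pair $(x^*,y^*)$, which is therefore optimal by Proposition~\ref{prop:reduce}(b). The expression above for $H_{x,y}$, with $p=q-3$ and $p'=\nu$, is the stated formula.
\end{proof}

\section{Proofs of Theorem \ref{thm:2} and Corollary \ref{cor:rec}}\label{sec:2}

Let $q=2$ and $s\ge2$. We first locate the repeats of a full pair $(x,y)$. Each fork consists of a suffix of $x$ and a suffix of $y$, and it \emph{contains} the repeats lying inside these suffixes. An \emph{edge} joins a fork to a child that is also a fork.

Along an edge we delete one symbol and then remove a nonempty common prefix $w$. Exactly one component of the child starts with the last symbol of $w$. We call the resulting repeat the \emph{end} of the edge. The edge loses its end and the repeats inside $w$, the latter once in each sequence, and it loses no other repeat.

\begin{lemma}\label{lem:levels}
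For $1\le j\le2s-2$, all edges into level $j$ lose the same repeats and have the same end $e_j$. For $1\le j\le2s-3$, they lose only $e_j$, and one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The repeat $e_{j+1}$ lies in the same sequence as $e_j$, two positions to its right.
\item At most $\binom{\max\{j,\,2s-2-j\}}{s-1}\le M'/2$ routes visit a tight fork at level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=(u,v)$ be a fork with $a,b\ge2$. By symmetry, suppose that the longest alternating prefix of $u$ has length $i$ and that the one of $v$ is at least as long. Since $F_U$ is a fork, $u_{i+1}$ exists and equals $u_i$. Thus $F_U=(u[i+1..],v[i..])$, which forces $v_{i+1}=u_i$ and $u_{i+2}=v_i$. Since $F_{UV}$ is a fork, $v_{i+2}$ exists.

If $v_{i+2}=u_i$, then $F_V$ and $F_{UVV}$ both come from reducing $(u[i+2..],v[i+3..])$. This is impossible, because both are full and their types differ. Hence $v_{i+2}=v_i$ and $F_V=(u[i+1..],v[i+2..])$. Both edges out of $F$ lose only the repeat $u_iu_{i+1}$. Moreover $F_{UV}=F_{VU}$, since both come from reducing $(u[i+2..],v[i+2..])$. So the two edges into this fork lose the same repeats and have the same end.

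Consequently $F_\pi$ depends only on the numbers of letters $U$ and $V$ in $\pi$. The edges into level $j$ form a zigzag in a square grid, in which consecutive edges share their source or their target. The preceding paragraph applies to each consecutive pair. If $j\le2s-3$, some fork at level $j-1$ has $a,b\ge2$. This proves the assertions about $e_j$.

Let $1\le j\le2s-3$, and suppose that $e_j$ lies in $y$. All forks at level $j$ then have the same second component $v$. Their first components contain the same repeats, and forks of different types have first components whose lengths differ by at least two. So only the shortest first component can have a repeat at position $2$.

A fork with a component of length $2$ has $\ell=1$ and weight at most $2$, hence type $(1,1)$. So a fork at level $j$ is tight exactly when one of its components has a repeat at position $2$. If $v$ has such a repeat, it is the end of the $V$-edge from a fork at level $j$ with $b\ge2$, and (i) holds. Otherwise only the fork at level $j$ with the most letters $U$ can be tight. Counting the routes through it gives (ii).
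\end{proof}

\begin{definition}
Let $k,k'\ge1$ with $k+k'=2s$. A \emph{standard pair} with parameters $(k,k')$ has $x_1\ne y_1$ and exactly the following repeats. There are repeats of $y$ at $2,4,\dots,2k-2$, and repeats at $n-2,n-4,\dots,n-2k'+2$. The latter lie either all in $y$ (a \emph{parallel} pair) or all in $x$ (a \emph{crossed} pair).
\end{definition}

Put $\rho=(1+W)^{-1}$, $S=\xi+\xi^{-1}$, and $h_k=\xi^{-k}p_k(\xi^2)$. Then
\[
h_0=1,\qquad h_1=S,\qquad h_{k+1}=(\xi^{-1}+\rho\xi)h_k+Wh_{k-1}.
\]
A bar denotes the substitution $\xi\mapsto\xi^{-1}$. Let $\Phi$ be the $\mathbb Z[[W]]$-linear map with $\Phi(\xi^{2e})=W^{|e|}$.

\begin{lemma}\label{lem:count}
If $t\ge0$ and $n\ge t+10s$, then a standard pair satisfies
\[
f_t(x,y)=[W^{t-s}]\,\frac{(1+W)^{n-t-2s}}{1-W}\,\Psi,
\]
where $\Psi=\Phi(h_kh_{k'})$ in the parallel case and $\Psi=\Phi(h_k\bar h_{k'})$ in the crossed case.
\end{lemma}

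\begin{proof}
Consider two infinite binary sequences with different first symbols, the first alternating and the second with repeats exactly at $2,4,\dots,2k-2$. Give a sequence $c$ the weight $X^iY^j$, where $i$ and $j$ are the numbers of symbols skipped by its greedy embeddings into these two sequences. Put $W=XY$.

We claim that the total weight of all $c$ of a given length $l\ge2k$ is $(1+W)^lJ_k$, where
\[
J_0=1,\qquad J_1=\rho(X+Y),\qquad J_k=(\rho Y+\rho^2X)J_{k-1}+\rho^2W^2J_{k-2}.
\]
Here $k=0$ stands for two equal alternating sequences, for which each symbol of $c$ contributes $1+W$. For $k=1$, the first symbol contributes $X+Y$ and leads to the case $0$. For $k\ge2$, write the sequences as $\alpha\beta\alpha\beta\cdots$ and $\beta\alpha\alpha\beta\cdots$. The prefixes $\alpha$, $\beta\alpha$, $\beta\beta$ of $c$ have weights $Y$, $X$, $X^2Y^2$, and they lead to the cases $k-1$, $k-1$, $k-2$. This proves the claim. With $\xi=\sqrt{X/Y}$, we get $J_k=\rho^kW^{k/2}h_k$.

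Cut a sequence of length $n-t$ into a prefix and a suffix that share one symbol and whose lengths differ by at most one. Embed the prefix greedily from the left and the suffix greedily from the right. Let $i$ and $j$ be the total numbers of symbols skipped in $x$ and in $y$. The whole sequence lies in $D_t(x)\cap D_t(y)$ exactly when $i,j\le t$. In that case all embeddings stop in the alternating middle parts of $x$ and $y$. Hence a prefix and a suffix with $i,j\le t$ agree in the shared symbol exactly when $i\equiv t\pmod2$.

Note that $x_n\ne y_n$, because the total number of repeats is even. So $f_t$ is the sum of the coefficients of $X^iY^j$, over $i,j\le t$ with $i\equiv t\pmod 2$, in
\[
(1+W)^{n-t+1}J_kJ_{k'},
\]
with $X$ and $Y$ interchanged in $J_{k'}$ for a crossed pair. Every monomial $X^iY^j$ of $J_kJ_{k'}$ has $i\equiv j\pmod2$. With $e=\max\{i,j\}$, it contributes
\[
\sum_{\substack{l\le t-e\\ l\equiv t-e\ (2)}}\binom{n-t+1}l=\sum_{l\le t-e}\binom{n-t}l=[W^t]\,\frac{(1+W)^{n-t}}{1-W}\,W^e.
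\]
Since $\Phi(X^iY^j)=W^e$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:best}
For large $n$, every standard pair is full and satisfies
\begin{equation}\label{eq:binnext}
f_{s+1}=M(n-s+1)-\kappa-M'.
\end{equation}
The crossed pair with $k=k'=s$ has strictly larger $f_{s+2}$ than every standard pair that is parallel or has $k\ne s$.
\end{lemma}

\begin{proof}
The ratios $\theta_k=h_k/h_{k-1}$ satisfy $\theta_1=S$ and $\theta_{k+1}=\xi^{-1}+\rho\xi+W/\theta_k$. Modulo $W^3$, this gives
\[
\theta_2\equiv S-W\xi^2/S+W^2\xi,\qquad\theta_k\equiv\theta_2+W^2\xi^2/S^3\quad(k\ge3).
\]
In particular, $h_k\equiv S^k-(k-1)W\xi^2S^{k-2}\pmod{W^2}$. So every standard pair has
\[
\Psi\equiv M+\Bigl(2\binom{2s}{s+1}-(2s-2)\binom{2s-2}s\Bigr)W\pmod{W^2}.
\]
By Lemma~\ref{lem:count}, $f_{s-1}=0$, $f_s=M$, and
\[
f_{s+1}=M(n-3s)+2\binom{2s}{s+1}-(2s-2)\binom{2s-2}s.
\]
Using $sM=2(2s-1)M'$ and $s\binom{2s-2}s=(s-1)M'$, this becomes \eqref{eq:binnext}.

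It remains to compare the coefficients of $W^2$ in $\Psi$. Modulo $W^3$, the product $h_kh_{k'}$ is the same for all $k,k'\ge2$, and it increases by $W^2\xi^2S^{2s-4}$ when $k=1$ or $k'=1$. So the parallel pairs all tie, except that the two extreme ones gain $\binom{2s-4}{s-1}$. Since $\Phi$ is invariant under the bar,
\begin{align*}
\Phi(h_k\bar h_{k'})-\Phi(h_kh_{k'})&=-\tfrac12\Phi\bigl((h_k-\bar h_k)(h_{k'}-\bar h_{k'})\bigr)\\
&\equiv-\tfrac12(k-1)(k'-1)W^2\,[\xi^0]\,S^{2s-2}(\xi-\xi^{-1})^2\\
&=(k-1)(k'-1)\frac{M'}sW^2\pmod{W^3}.
\end{align*}
This gain is largest exactly at $k=k'=s$, where it is at least $M'/2>\binom{2s-4}{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The pair $(x^*,y^*)$ in the statement is the crossed pair with $k=k'=s$. Lemma~\ref{lem:count} gives the stated value for it, and it is optimal for $t=s$ because it is full. Let $t>s$, and let $(x,y)$ attain the maximum. Standard pairs consist of nearly cyclic sequences. So by Lemma~\ref{lem:best} and Proposition~\ref{prop:reduce}(b), it suffices to show that $(x,y)$ or $(y,x)$ is standard.

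Let $\delta=2n-r(x)-r(y)$ be the total number of repeats. By Proposition~\ref{prop:reduce}(a), the pair is full, and Proposition~\ref{prop:next} with \eqref{eq:binnext} gives
\[
\frac M2\delta+\Lambda(x,y)\le(s-1)M+M'.
\]
The repeats $e_1,\dots,e_{2s-2}$ are distinct, and $M/2>M'$. Hence $\delta=2s-2$ and $\Lambda\le M'$. There are thus no other repeats. In particular $x_1\ne y_1$, since a nonempty common prefix would end in a further repeat.

An edge leaving a tight fork now removes a common prefix of length at most $2$. If the last fork is tight, its components have length $2$, because they contain no repeats. Also, components of forks at the same level differ in length by a bounded amount. So if every level had a tight fork, $n$ would be bounded. Hence some level $k-1$ has only loose forks. This level contributes $M'$ to $\Lambda$, so all other forks are tight.

By Lemma~\ref{lem:levels}, alternative (i) holds at each level $j\ne k-1$ with $1\le j\le2s-3$. If $k\ne1$, tightness of the first fork puts $e_1$ at position $2$. If $k\ne2s-1$, tightness of the last fork puts $e_{2s-2}$ at position $n-2$. Up to interchanging $x$ and $y$, the pair is therefore standard with parameters $(k,2s-k)$.
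\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
Levenshtein's formula for $s=1$ and Theorems~\ref{thm:q} and~\ref{thm:2} each express $N_q(n,s,t)$ as a finite linear combination of terms $D_q(n-i,t-j)$ with $j\ge s$, or, for Levenshtein's formula, with total value $0$ at $t<s$. The coefficients do not depend on $n$ or $t$. For Theorem~\ref{thm:2}, this uses \eqref{eq:Drec} and the fact that each $(1+W)^{s-1}a_i(W)$ is a polynomial. The formulas thus also give the correct value $0$ for $t<s$, and the recurrence follows from \eqref{eq:Drec} after enlarging $C$.
\end{proof}

\section{Proof of Theorem \ref{thm:runs}}\label{sec:runs}

In this section $t$ is fixed, and implied constants may depend on $q,s,t,\gamma,m$. Pairs with $d_L(x,y)<s$ can be ignored. Indeed, such a pair has a common subsequence $w$ of length $n-s+1$, and $r(w)=|D_1(w)|\le f_s(x,y)\le m$. So $r(x)\le m+2s$ and $f_t(x,y)=O(1)$.

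Let $\epsilon(w)$ be the number of runs of $w$ of length at least two, minus the number of factors $\alpha\beta\alpha$ with $\alpha\ne\beta$.

\begin{lemma}\label{lem:ball}
For fixed $d\ge0$ and $|w|\le n$,
\[
|D_d(w)|=\binom{r(w)}d+\epsilon(w)\binom{r(w)}{d-2}+O(n^{d-2}).
\]
\end{lemma}

\begin{proof}
Build $w$ one symbol at a time and evaluate the ratio in \eqref{eq:step} modulo $z^3$. It is $1+z^2$ for the second symbol of a run and $1$ for later symbols of that run. It is $1+z-z^2$ for a symbol that completes a factor $\alpha\beta\alpha$, and $1+z$ in all remaining cases. Each ratio is within $3/8$ of $1$ on $|z|\le1/8$. Hence
\[
\log P(w)=r(w)\log(1+z)+\epsilon(w)z^2+\sum_{j\ge3}O_j(n)z^j,
\]
and exponentiating gives the result.
\end{proof}

\begin{lemma}\label{lem:balanced}
A full binary pair with $r(x)=r(y)$ has $\Lambda(x,y)\ge M'-s$. Equality holds for some such pair, even after appending to both sequences an arbitrary nonempty tail with a suitable first symbol.
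\end{lemma}

\begin{proof}
The inequality is trivial for $s\le2$, so let $s\ge3$. Repeats inside a removed common prefix occur in both sequences. The junction between the initial common prefix and the first fork adds at most one repeat. In the last fork $(u,v)$ we have $u'\preccurlyeq v$ and $v'\preccurlyeq u$, so $|r(u)-r(v)|\le1$. Hence the numbers of repeats $e_j$ lying in $x$ and in $y$ differ by at most $2$.

There is therefore a level $j$ such that $e_j$ and $e_{j+1}$ lie in different sequences, and Lemma~\ref{lem:levels}(ii) holds at every such level. Two such levels give $\Lambda\ge M'$. If there is only one, then $|j-(s-1)|\le1$, so at most $s$ routes visit a tight fork at level $j$. This proves the inequality.

For equality when $s=1$, take $101w$ and $110w$ with $w_1=1$. For $s\ge2$, take $u,v$ of length $5s-4$ with $u_1\ne v_1$. Let the repeats of $v$ be at $2,4,\dots,2s-4$, and those of $u$ at $3s-4,3s-2,\dots,5s-6$. Form children repeatedly, starting from type $(s,s)$.

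At a level $j\le s-2$, a string with $i$ letters $U$ leads to $(u[j+2i+1..],v[2j+1..])$. At a level $j\ge s-1$, the first component is $u[s-1+2j..]$, of length $2(a+b-1)$. The second component is then alternating, has length $a+3b-2\ge2$, and starts with the other symbol. So every pair reached with $a,b\ge1$ has the form $(\alpha\beta\cdots,\beta\alpha\cdots)$.

A pair $(\tilde u,\tilde v)$ of type $(1,b)$ reached in this way contains $b-1$ repeats. The sequences $\tilde u'$ and $\tilde v$ start with the same symbol, and their lengths differ by $b$. Inserting one symbol into each repeat of $\tilde u'$, and deleting one from each repeat of $\tilde v$, gives alternating sequences of which the first is a prefix of the second. Hence $\tilde u'\preccurlyeq\tilde v$. The same argument applies to type $(a,1)$. By \eqref{eq:union} and Lemma~\ref{lem:split}, induction from the leaves shows that $(u,v)$ is full.

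The loose forks are exactly those at level $s-2$ with $i<s-2$, so $\Lambda=M'-s$. Now prepend $v_1$ to both sequences, and append a common tail starting with the last symbol of $v$. This preserves fullness and $\Lambda$, and it gives the two sequences equally many repeats.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
Let $d_L(x,y)\ge s$. Since $H_{x,y}/P(x)$ is tame,
\[
f_t=f_s\,|D_d(x)|+\bigl(f_{s+1}-f_s\,r(x)\bigr)|D_{d-1}(x)|+O(n^{d-2}).
\]
If the pair is full and $r(x)=R-O(1)$, then Lemma~\ref{lem:ball} and Proposition~\ref{prop:next} turn this into
\begin{equation}\label{eq:two}
f_t=M\binom Rd+M\epsilon(x)\binom R{d-2}-\Bigl(\kappa+\Lambda+\frac M2\bigl(2R-r(x)-r(y)\bigr)\Bigr)\binom R{d-1}+O(n^{d-2}).
\end{equation}

For the lower bound when $q\ge3$, take $u^{(s)}w$ and $v^{(s)}w$, where the runs of $w$ use the symbols $2,0,1,2,\dots$ in turn. When $q=2$, take the pair of Lemma~\ref{lem:balanced}. In both cases, choose the tail so that $r(x)=r(y)=R$ and as many runs as possible have length at least two. Then $\Lambda=\lambda$ and $\epsilon(x)=\varepsilon+O(1)$, so \eqref{eq:two} gives the stated value.

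Conversely, every pair with $d_L\ge s$ has $f_t=f_s\binom{r(x)}d+O(n^{d-1})$. By the lower bound, a maximizing pair is therefore full with $r(x)=R-O(1)$, and \eqref{eq:two} applies to it. At most $\min\{r(x),n-r(x)\}$ runs of $x$ have length at least two. When $q=2$, every interior run of length one is the center of a factor $\alpha\beta\alpha$. Hence $\epsilon(x)\le\varepsilon+O(1)$ in both cases. Finally,
\[
\Lambda+\frac M2\bigl(2R-r(x)-r(y)\bigr)\ge\lambda.
\]
This is clear for $q\ge3$. For $q=2$, it follows from Lemma~\ref{lem:balanced} if $r(x)=r(y)=R$, and from $M/2\ge M'$ otherwise.
\end{proof}

\section{Proofs of Theorem \ref{thm:gap} and Corollary \ref{cor:gap}}\label{sec:gap}

We treat deletions and insertions together. For insertions, redefine $\mu(u,v,\ell)$ as the number of common supersequences of length $\ell+a+b$. A shortest common supersequence has length $|u|+|v|-\LCS(u,v)\ge\ell+a+b$, so any sequence counted here is a shortest one and starts with $u_1$ or $v_1$. Hence this weight is also preserved by reduction, and it satisfies $\mu(F)=\mu(F_U)+\mu(F_V)$.

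For either weight, $\mu(F)=0$ exactly when $\LCS(u,v)<\ell$, and we then call $F$ \emph{dead}. A node with $ab=0$ that is not dead has weight $1$. Define the \emph{deficit} $\partial(F)=\binom{a+b}a-\mu(F)\ge0$. For a reduced node with $a,b\ge1$,
\begin{equation}\label{eq:deficit}
\mu(F)\ge\max\{\mu(F_U),\mu(F_V)\},\qquad\partial(F)\ge\partial(F_U)+\partial(F_V).
\end{equation}
Such a node is \emph{good} if $\mu(F)=\mu(F_U)+\mu(F_V)$ and neither child is dead, and \emph{bad} otherwise. By Lemma~\ref{lem:split} and \eqref{eq:deficit},
\begin{equation}\label{eq:bad}
\partial(F)\ge\binom{a+b-2}{a-1}\quad\text{if $F$ is bad.}
\end{equation}

\begin{lemma}\label{lem:diamond}
Let $F$ be a reduced node with $a,b\ge2$. If $F_{UV}\ne F_{VU}$, then $F_{UVV}$ or $F_{VUU}$ is dead.
\end{lemma}

\begin{proof}
Let $\langle i,j\rangle$ denote the pair $(u[i+1..],v[j+1..])$. Write $F_V=\langle e,e+1\rangle$, $F_{UV}=\langle g,g\rangle$, and $F_{VU}=\langle g',g'\rangle$. By symmetry, assume $g<g'$. Now $u_{g+1}\ne v_{g+1}$, while $g'$ is the least index at least $e+1$ with this property. So $g\le e$, and $\langle g,g+1\rangle$ reduces to $\langle e,e+1\rangle$. Thus $F_{UVV}$ and $F_V$ consist of the same two sequences. Their types are $(a-1,b-2)$ and $(a,b-1)$, so the parameter $\ell$ of $F_{UVV}$ exceeds that of $F_V$. Hence $F_{UVV}$ is dead.
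\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $d_L(x,y)\ge s$, and let $F$ be the reduction of $(x,y,n-s)$. Assuming $\partial(F)\le s-2$, we must show that $\partial(F)\le2$. Call $\pi$ \emph{inner} if it contains each of $U,V$ at most $s-1$ times and starts with neither $U^{s-1}$ nor $V^{s-1}$. We view strings as lattice paths, so that inner paths avoid the points $(s-1,0)$ and $(0,s-1)$.

We claim that $F_\pi$ is good for every inner $\pi$. Otherwise, take a shortest inner $\pi$ with $F_\pi$ bad, and let $(i,j)$ be its endpoint. For shorter inner paths, the node depends only on the endpoint. To see this by induction, suppose that two such paths reach the same point by different last steps. We may replace them by inner paths $\pi_0UV$ and $\pi_0VU$. Both lead to good nodes, which coincide by Lemma~\ref{lem:diamond}.

The path $\pi$ is nonempty, since otherwise \eqref{eq:bad} gives $\partial(F)\ge M'\ge s$. By symmetry, assume that it ends in $V$. Then all inner paths that reach $(i,j)$ by a step $V$ lead to the same bad node. By \eqref{eq:deficit} and \eqref{eq:bad}, $\partial(F)$ is at least the number of these paths times $\binom{2s-2-i-j}{s-1-i}$. There are three cases.
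\begin{itemize}[nosep]
\item If $i=0$, then $j\le s-2$, and the bound is $\binom{2s-2-j}{s-1}\ge s$.
\item If $1\le i\le s-2$, the bound is $\binom{i+j-1}i\binom{2s-2-i-j}{s-1-i}\ge j(s-j)\ge s-1$.
\item If $i=s-1$, then $j\ge2$, and the bound is $\binom{s+j-2}{s-1}-1\ge s-1$.
\end{itemize}
Each case contradicts $\partial(F)\le s-2$, so the claim holds.

Deficits add exactly at good nodes. Therefore
\[
\partial(F)=\partial(F_{U^{s-1}})+\partial(F_{V^{s-1}}).
\]
Put $G=F_{U^{s-2}}$, which has type $(2,s)$. The claim also shows that $\partial(G_V)=0$. So $G_{VUU}$ is not dead, and $\mu(G_{VU})=s$. The node $G_{UVV}$ is not dead either, since its deficit would then be $s-1>\partial(F)$. By Lemma~\ref{lem:diamond}, $G_{UV}=G_{VU}$, and hence $\mu(G_U)\ge s$. As $G_U=F_{U^{s-1}}$ has type $(1,s)$, its deficit is at most $1$. The same holds for $F_{V^{s-1}}$, so $\partial(F)\le2$.
\end{proof}

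\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The integer $m^*$ exists, because the pair $0^s,1^s$ shows that $1$ is feasible. As at the start of Section~\ref{sec:runs}, admissible pairs with $d_L<s$ have $f_t=O(1)$. Every other admissible pair has $f_s=0$ or $f_s$ feasible, so $f_s\le m^*$. Hence $N_q(n,s,t;\gamma,m)=N_q(n,s,t;\gamma,m^*)$ for large $n$, and \eqref{eq:SG} applies to $m^*$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have determined the reconstruction threshold of the deletion channel for every alphabet and every minimum distance, up to a linear number of deletions. We have also refined the run-constrained maximum and shown that the feasible intersection sizes need not form an interval. Three questions are not settled here.

\begin{itemize}
\item The range $t>n/C$ remains open, and we have not tried to optimize $C$. The pair in Theorem~\ref{thm:q} is not optimal for all $n$ and $t$: for $(q,s,n,t)=(3,2,10,6)$ it gives $73$, while the maximum is $74$ \cite{WLF3}. We do not know whether the binary pair in Theorem~\ref{thm:2} is optimal for all $t$ once $n$ is large in terms of $s$.

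\item Corollary~\ref{cor:gap} reduces the leading term for every $m$ to the set of feasible integers. We have found one gap in this set, but we do not claim that the gap is maximal, and a full description is still missing.

\item For $\gamma<1$, we have only two terms of $N_q(n,s,t;\gamma,m)$ when $t\ge s+2$. For $m<\binom{2s}s$, the second-order term is not determined by our results.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABGHK}
N.~Alon, G.~Bourla, B.~Graham, X.~He, and N.~Kravitz.
Logarithmically larger deletion codes of all distances.
\emph{IEEE Trans. Inform. Theory}, 2024. arXiv:2209.11882.

\bibitem{GY}
R.~Gabrys and E.~Yaakobi.
Sequence reconstruction over the deletion channel.
\emph{IEEE Trans. Inform. Theory}, 64(4):2924--2931, 2018.

\bibitem{HR}
D.~S. Hirschberg and M.~R\'egnier.
Tight bounds on the number of string subsequences.
\emph{J. Discrete Algorithms}, 1(1):123--132, 2000.

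\bibitem{Lev-IT}
V.~I. Levenshtein.
Efficient reconstruction of sequences.
\emph{IEEE Trans. Inform. Theory}, 47(1):2--22, 2001.

\bibitem{Lev-JCTA}
V.~I. Levenshtein.
Efficient reconstruction of sequences from their subsequences or supersequences.
\emph{J. Combin. Theory Ser. A}, 93(2):310--332, 2001.

\bibitem{Myers}
E.~W. Myers.
An $O(ND)$ difference algorithm and its variations.
\emph{Algorithmica}, 1:251--266, 1986.

\bibitem{PGK}
V.~L.~P. Pham, K.~Goyal, and H.~M. Kiah.
Sequence reconstruction problem for deletion channels: a complete asymptotic solution.
\emph{J. Combin. Theory Ser. A}, 2025. arXiv:2111.04255.

\bibitem{SG}
Y.~Sun and G.~Ge.
Extremal deletion-ball intersections under run-count and lower-order deletion-ball intersection constraints.
arXiv:2606.25822, 2026.

\bibitem{WFLF}
X.~Wang, W.~Fang, H.~Li, and F.-W. Fu.
Some new results on sequence reconstruction problem for deletion channels.
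arXiv:2601.06503, 2026.

\bibitem{WLF3}
X.~Wang, H.~Li, and F.-W. Fu.
Sequence reconstruction problem for ternary deletion channels.
arXiv:2509.24237, 2025.

\bibitem{WLFq}
X.~Wang, H.~Li, and F.-W. Fu.
On sequence reconstruction problem for $q$-ary deletion channels.
arXiv:2609.16837, 2026.

\bibitem{ZGZ}
D.~Zhang, G.~Ge, and Y.~Zhang.
Sequence reconstruction over 3-deletion channels.
In \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2024.

\end{thebibliography}

\end{document}
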